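\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Twisted cohomological equation]
{A short proof of Wang's theorem on the twisted cohomological equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\GG$ be a connected semisimple Lie group with finite center and no compact factors, let $X\neq0$ be an $\RR$-semisimple element of its Lie algebra, and let $m>0$. Z.~J.~Wang described the obstructions to solving $(X+m)f=g$ smoothly in unitary representations of $\GG$, and gave tame estimates for $f$. We give a short proof of this theorem. We apply the spectral projections of a single nilpotent element and integrate along the flow. Mackey theory, direct integrals and the Mellin transform are not needed.

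The proof loses no derivatives, except at finitely many resonant Sobolev orders, where the loss is arbitrarily small. At a resonant order $s$ the original statement asserts that $f$ has all $s$ derivatives. We show that this one assertion is false, and we prove all the others.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Algebraic flows}
Let $\GG$ be a semisimple Lie group and $\Gamma$ a lattice in it. An element $X$ of the Lie algebra generates a flow of translations on $\GG/\Gamma$. If $\ad_X$ is non-zero and diagonalizable over $\RR$, the flow is partially hyperbolic. Its twisted cohomological equation is
\begin{align}\label{eq:main}
 (X+m)f=g,
\end{align}
where $m\neq0$ is real. The equation makes sense in every unitary representation of $\GG$. Changing the signs of $X$ and $g$ if necessary, we take $m>0$.

\subsection{Motivation and results}
Equations of this type arise when the conjugacy problem for a perturbed algebraic action is linearized, and a KAM scheme needs tame estimates for their solutions. Equation \eqref{eq:main} always has exactly one solution in the Hilbert space, so the question is how regular that solution is. The main theorem of Wang \cite[Theorem 2.1]{W} addresses this question. Let $y_0$ be the largest eigenvalue of $\ad_X$. Below the order $m/y_0$ there is no obstruction. Above it, $f$ inherits regularity from $g$ if $f$ has $m/y_0$ derivatives, or if the invariant distributions vanish on $g$.

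We reprove this theorem, for all real Sobolev orders and with sharper estimates. One clause of it has to be corrected. If $g$ has $s>m/y_0$ derivatives and $m/s$ is an eigenvalue of $\ad_X$, then under the above conditions $f$ has $t$ derivatives for every $t<s$, but it need not have $s$ derivatives. Theorem \ref{th:res} gives a counterexample for every such choice of $\GG$, $X$, $m$ and integer $s$.

\subsection{History and method}
A classical way to prove regularity for a cohomological equation is to write the solution in two ways, as an integral over the past and as an integral over the future. Each formula is then differentiated in the directions that it contracts; see de la Llave, Marco and Moriy\'on \cite{LMM} and Katok and Spatzier \cite{KS}. Damjanovi\'c and Katok \cite{DK} treated twisted equations on tori by a Fourier version of this method. For semisimple groups there is a difficulty, explained in \cite{W}. One of the two integrals carries the growing weight $e^{m\tau}$, while matrix coefficients of smooth vectors decay only at a fixed exponential rate.

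For this reason the proof in \cite{W}, which is the only earlier proof we know, takes another route. It restricts the representation to subgroups $\RR\ltimes\RR$ and $\RR\ltimes\RR^2$ and lists their irreducible representations by Mackey theory. It then solves the equation in each of them by the Mellin transform and complex analysis, and reassembles the solutions by direct integrals.

We show that the classical method works after one modification. Let $\vv$ be an eigenvector of $\ad_X$ for $y_0$, and let $P_\epsilon$ be the spectral projection onto $\abs{\vv}\geq\epsilon$. The flow dilates the spectrum of $\vv$. Hence $P_\epsilon\pi(\exp\tau X)h$ is $o(e^{-ry_0\tau})$ \emph{in norm} as $\tau\to+\infty$ whenever $h$ has $r$ derivatives along $\vv$. This beats the weight $e^{m\tau}$ as soon as $r\geq m/y_0$. Moreover $P_\epsilon$ commutes with every direction in which the integral over the future has to be differentiated, so it can be removed at the end.

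Three ingredients are kept from \cite{W}: estimating one direction at a time and concluding by elliptic regularity, the fact that $\vv$ commutes with all positive eigenspaces, and the use of the Howe--Moore theorem. Spectral cutoffs along unipotent subgroups serve as smoothing operators in Wang's later paper \cite{W2}, and the dilation of fractional derivatives by the flow is used to prove mixing in \cite{W3}. Our argument is also an elementary analogue of the radial source estimates for Anosov flows of Dyatlov and Zworski \cite{DZ} and of Guedes Bonthonneau and Lefeuvre \cite{GL}, with $P_\epsilon$ in place of a pseudodifferential cutoff.

\section{Statement of results}
Throughout, $\GG$ is a connected semisimple Lie group with finite center and no compact factors, and $\mathfrak{G}$ is its Lie algebra. We fix $m>0$ and $0\neq X\in\mathfrak{G}$ such that $\ad_X$ is diagonalizable over $\RR$. Let $\Phi$ be the set of eigenvalues of $\ad_X$ and $\mathfrak{g}^\mu$ the eigenspace of $\mu$. Put $y_0=\max\Phi$, which is positive because $\ad_X$ is non-zero and has trace zero. Constants $C$ depend only on $\GG$, $X$ and their subscripts.

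The Sobolev spaces $\HH^t$ of a unitary representation $(\pi,\HH)$ are recalled in Section \ref{sec:sob}. We set $\norm{h}_t=\infty$ if $h\notin\HH^t$. A distribution $\mathcal{D}\in\HH^{-s}$, that is, a bounded linear functional on $\HH^s$, is \emph{$(X-m)$-invariant} if $\mathcal{D}((X+m)h)=0$ for all $h\in\HH^\infty$.

\subsection{Results for the twisted cohomological equation}
For $t\geq0$ let
\begin{align*}
 \delta(t)=\min_{\mu\in\Phi}\,\abs{m-t\mu}.
\end{align*}
We call $t$ \emph{resonant} if $\delta(t)=0$. There are finitely many resonant orders, and the smallest is $m/y_0$.

\begin{theorem}\label{th:main}
Let $(\pi,\HH)$ be a unitary representation of $\GG$ in which no simple factor of $\GG$ fixes a non-zero vector. Let $g\in\HH^s$, where $s\geq0$ is real. Then \eqref{eq:main} has a unique solution $f\in\HH$, and $\norm{f}\leq m^{-1}\norm{g}$. Assume in addition one of the following:
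\begin{enumerate}
 \item[(a)] $s>m/y_0$ and $(I-\vv^2)^{\frac{m}{2y_0}}f\in\HH$ for some $0\neq\vv\in\mathfrak{g}^{y_0}$;
 \item[(b)] $s>m/y_0$ and $f\in\HH^{m/y_0}$;
 \item[(c)] $s>m/y_0$ and $\mathcal{D}(g)=0$ for every $(X-m)$-invariant $\mathcal{D}\in\HH^{-s}$;
 \item[(d)] $s\leq m/y_0$.
\end{enumerate}
Then for every non-resonant $t\in[0,s]$ we have $f\in\HH^t$ and
\begin{align}\label{eq:sharp}
 \norm{f}_t\leq C_t\,\delta(t)^{-1}\norm{g}_t.
\end{align}
\end{theorem}

In \cite[Theorem 2.1]{W} the order $s$ is an even integer, and the restriction of $\pi$ to each simple factor is isolated from the trivial representation. Both assumptions are stronger than ours. Part (1) of that theorem is the first assertion above. Parts (2)--(5) have the hypotheses (a)--(d), and their conclusions take the following form.

\begin{corollary}\label{cor:wang}
In each of the cases {\rm(a)--(d)} we have $f\in\HH^t$ for all $t<s$, and
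\begin{align}\label{eq:loss}
 \norm{f}_t\leq C_{t,r,m}\norm{g}_r,\qquad 0\leq t<r\leq s.
\end{align}
Moreover:
\begin{enumerate}
 \item in cases {\rm(a)--(c)}, $\norm{f}_t\leq C_{t,m}\norm{g}_{\max\{t+2,s\}}$ for $0\leq t\leq s$;
 \item in cases {\rm(a)--(c)}, $f\in\HH^s$ provided that $s$ is non-resonant;
 \item in case {\rm(d)}, $f\in\HH^{s-2}$ and $\norm{f}_t\leq C_{t,m}\norm{g}_{t+2}$ for $0\leq t\leq s-2$.
\end{enumerate}
\end{corollary}

\subsection{Results at the resonant orders}
The proviso in Corollary \ref{cor:wang}(2) is the only restriction that does not appear in \cite{W}. It cannot be dropped.

\begin{theorem}\label{th:res}
Let $s>m/y_0$ be a resonant integer and let $\pi$ be the regular representation of $\GG$. Then there is $g\in\HH^s$ for which {\rm(a)}, {\rm(b)} and {\rm(c)} all hold, but $f\notin\HH^s$.
\end{theorem}

The regular representation satisfies the hypothesis of \cite{W}, since the simple factors of $\GG$ are not amenable. A concrete case is $\GG=SL(3,\RR)$, $X=\mathrm{diag}(1,0,-1)$ and $m=s=2$, where $\Phi=\{0,\pm1,\pm2\}$. The gap in \cite{W} is that part (2) of Proposition 5.6 gives estimates only at orders $t<s$, while Section 6 uses the order $t=s$.

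\section{Preliminaries on unitary representation theory}
From now on $(\pi,\HH)$ is as in Theorem \ref{th:main}, and $U_\tau=\pi(\exp\tau X)$.

\subsection{Spectral calculus and the Howe--Moore theorem}\label{sec:spec}
For $Y\in\mathfrak{G}$ we also write $Y$ for the skew-adjoint generator of $\pi(\exp\tau Y)$, and we put $\abs{Y}=(-Y^2)^{1/2}$. If $Y\in\mathfrak{g}^\mu$, then $U_{-\tau}YU_\tau=e^{-\mu\tau}Y$. Hence for every Borel function $F$
\begin{align}\label{eq:scale}
 F(\abs{Y})\,U_\tau=U_\tau\,F(e^{-\mu\tau}\abs{Y}).
\end{align}
Fix $0\neq\vv\in\mathfrak{g}^{y_0}$; in case (a) take the vector given there. For $\epsilon>0$ let
\begin{align*}
 P_\epsilon=\mathbf{1}_{[\epsilon,\infty)}(\abs{\vv}).
\end{align*}
These orthogonal projections have two properties.
\begin{enumerate}
 \item[(P1)] \emph{If $Y\in\mathfrak{g}^\mu$ and $\mu>0$, then $P_\epsilon$ commutes with all functions of $\abs{Y}$.} Indeed $[Y,\vv]\in\mathfrak{g}^{\mu+y_0}=0$. So the two one-parameter groups commute, and so do their spectral measures.

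 \item[(P2)] \emph{$P_\epsilon\to I$ strongly as $\epsilon\to0$.} Indeed, by the Howe--Moore theorem \cite{HM}, our hypothesis on $\pi$ implies that its matrix coefficients vanish at infinity. The subgroup $\exp\RR\vv$ is unbounded, because $\Ad(\exp\tau\vv)X=X-\tau y_0\vv$. So it fixes no non-zero vector, which means that $\ker\abs{\vv}=0$.
\end{enumerate}

\subsection{Sobolev spaces and elliptic regularity}\label{sec:sob}
Let $\Delta$ be the sum of the squares of a fixed basis of $\mathfrak{G}$, viewed as a self-adjoint operator. For $t\geq0$, the space $\HH^t$ is the domain of $(I-\Delta)^{t/2}$, with norm $\norm{h}_t=\norm{(I-\Delta)^{t/2}h}$. For integer $t$ it is the usual space of $t$ times differentiable vectors, with an equivalent norm \cite{Go}. The space $\HH^\infty=\bigcap_t\HH^t$ is a core for $X$. So a vector $f\in\HH$ solves \eqref{eq:main} as a distribution exactly when $f\in\Dom X$ and $(X+m)f=g$.

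We use the standard elliptic regularity theorem. Essential self-adjointness on $\HH^\infty$ is proved in \cite{NS}, and the equivalence of norms in \cite[Chapter I, Corollaries 6.5 and 6.6]{Ro}.

\begin{theorem}\label{th:ell}
Let $Y_1,\dots,Y_d$ be a basis of $\mathfrak{G}$ and $n\geq1$ an integer. The operator $\sum_jY_j^{2n}$ with domain $\HH^{2n}$ is self-adjoint. Its graph norm is equivalent to $\norm{\cdot}_{2n}$, with constants independent of $\pi$.
\end{theorem}

To pass to real orders we use the Heinz inequality \cite{Ka}. It says that if $S,T\geq0$ are self-adjoint, $\Dom T\subset\Dom S$ and $\norm{Sh}\leq\norm{Th}$ on $\Dom T$, then the same holds for $S^\theta$ and $T^\theta$ when $0<\theta<1$. The next lemma has nothing to do with equation \eqref{eq:main}, and we claim no novelty for it. Its proof is a resolvent argument from interpolation theory; compare \cite{Gr,Ko}.

\begin{lemma}\label{le:sob}
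For any basis $Y_1,\dots,Y_d$ of $\mathfrak{G}$ and any $t\geq0$ we have $\HH^t=\bigcap_j\Dom\abs{Y_j}^t$, and $\norm{h}_t$ is equivalent to $\norm{h}+\sum_j\norm{\abs{Y_j}^th}$.
\end{lemma}

\begin{proof}
We may assume $t>0$. Choose an integer $n$ with $0<\theta=t/(2n)<1$. Let $A_j=I+\abs{Y_j}^{2n}$, and let $A=\sum_jA_j$ on $\HH^{2n}$. By Theorem \ref{th:ell}, $A\geq I$ is self-adjoint and $\norm{Ah}$ is equivalent to $\norm{h}_{2n}$. In particular $\norm{A_jh}\leq K\norm{Ah}$ for some constant $K$. The Heinz inequality gives $\HH^t=\Dom A^\theta\subset\Dom A_j^\theta=\Dom\abs{Y_j}^t$, with the corresponding bounds on norms.

For the converse, let $\lambda>0$. The operators $B_j=(A_j+\lambda)(A+\lambda)^{-1}$ have norm at most $K+1$, and $A(A+\lambda)^{-1}=\sum_jA_j(A_j+\lambda)^{-1}B_j$. Taking adjoints, we get for all $h\in\HH$
\begin{align*}
 \norm{A(A+\lambda)^{-1}h}\leq(K+1)\sum_j\norm{A_j(A_j+\lambda)^{-1}h}.
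\end{align*}
For self-adjoint $T\geq I$, the spectral theorem gives
\begin{align*}
 \int_0^\infty\norm{T(T+\lambda)^{-1}h}^2\,\lambda^{2\theta-1}d\lambda=c_\theta\norm{T^\theta h}^2,\qquad 0<c_\theta<\infty,
\end{align*}
where both sides are infinite if $h\notin\Dom T^\theta$. Therefore $\norm{A^\theta h}\leq(K+1)\sum_j\norm{A_j^\theta h}$.
\end{proof}

\section{Twisted coboundary along one direction}
Since $X$ is skew-adjoint, $X+m$ has a bounded inverse of norm at most $m^{-1}$. This is the first assertion of Theorem \ref{th:main}. Let $f=(X+m)^{-1}g$.

The operator $X+m$ generates the group $W_\tau=e^{m\tau}U_\tau$, and $\norm{W_\tau}=e^{m\tau}$ decays exponentially as $\tau\to-\infty$. So for $h\in\Dom X$ and $T\in\RR$
\begin{align}\label{eq:ftc}
 W_Th=\int_{-\infty}^TW_\tau(X+m)h\,d\tau.
\end{align}
Taking $h=f$, we obtain two formulas for the solution:
\begin{align}\label{eq:two}
 f=\int_{-\infty}^0W_\tau g\,d\tau,\qquad\qquad f=W_Tf-\int_0^TW_\tau g\,d\tau.
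\end{align}
We first show that $P_\epsilon$ removes the boundary term $W_Tf$ as $T\to+\infty$. Then we differentiate whichever formula converges.

\subsection{The boundary term}

\begin{lemma}\label{le:bdry}
Each of the hypotheses {\rm(a)}, {\rm(b)}, {\rm(c)} implies
\begin{align}\label{eq:van}
 \lim_{T\to+\infty}P_\epsilon W_Tf=0\qquad\text{for every }\epsilon>0.
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:scale} we have $P_\epsilon U_\tau=U_\tau P_{\epsilon e^{y_0\tau}}$. Hence for $r>0$ and $h\in\Dom\abs{\vv}^r$
\begin{align}\label{eq:decay}
 \norm{P_\epsilon W_\tau h}=e^{m\tau}\norm{P_{\epsilon e^{y_0\tau}}h}
 \leq\epsilon^{-r}e^{(m-ry_0)\tau}\,\norm{P_{\epsilon e^{y_0\tau}}\abs{\vv}^rh}.
\end{align}
The last norm is at most $\norm{\abs{\vv}^rh}$, and it tends to $0$ as $\tau\to+\infty$. Taking $h=f$ and $r=m/y_0$ settles case (a). It also settles case (b), because $\HH^r\subset\Dom\abs{\vv}^r$ by Lemma \ref{le:sob}.

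In case (c), consider
\begin{align*}
 \mathcal{O}_\epsilon h=\int_{-\infty}^{\infty}P_\epsilon W_\tau h\,d\tau,\qquad h\in\HH^s.
\end{align*}
For $\tau\leq0$ the integrand has norm at most $e^{m\tau}\norm{h}$. For $\tau\geq0$ it has norm at most $C_{s,\vv}\,\epsilon^{-s}e^{(m-sy_0)\tau}\norm{h}_s$, by \eqref{eq:decay}. Since $sy_0>m$, the operator $\mathcal{O}_\epsilon:\HH^s\to\HH$ is bounded. For $h\in\HH^\infty$, \eqref{eq:ftc} and \eqref{eq:decay} give
\begin{align*}
 \mathcal{O}_\epsilon(X+m)h=\lim_{T\to+\infty}P_\epsilon W_Th=0.
\end{align*}
Thus for every $w\in\HH$ the functional $h\mapsto\langle\mathcal{O}_\epsilon h,w\rangle$ is an $(X-m)$-invariant distribution in $\HH^{-s}$. Hypothesis (c) now gives $\mathcal{O}_\epsilon g=0$. Finally, $\mathcal{O}_\epsilon g=\lim_{T\to+\infty}P_\epsilon W_Tf$ by \eqref{eq:ftc}.
\end{proof}

\subsection{Derivatives of the solution}

\begin{lemma}\label{le:dir}
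Let $Y\in\mathfrak{g}^\mu$, $t\geq0$ and $g\in\Dom\abs{Y}^t$. Suppose that $t\mu<m$, or that $t\mu>m$ and \eqref{eq:van} holds. Then $f\in\Dom\abs{Y}^t$ and
\begin{align*}
 \norm{\abs{Y}^tf}\leq\abs{m-t\mu}^{-1}\norm{\abs{Y}^tg}.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:scale},
\begin{align}\label{eq:der}
 \abs{Y}^tW_\tau g=e^{(m-t\mu)\tau}\,U_\tau\abs{Y}^tg.
\end{align}
Suppose $t\mu<m$. Then \eqref{eq:der} is integrable over $\tau\leq0$. So the closed operator $\abs{Y}^t$ passes under the first integral in \eqref{eq:two}, and the bound follows.

Suppose $t\mu>m$. Then \eqref{eq:der} is integrable over $\tau\geq0$, and its integral $w$ over this half-line satisfies $\norm{w}\leq(t\mu-m)^{-1}\norm{\abs{Y}^tg}$. Put
\begin{align*}
 f_{\epsilon,T}=-P_\epsilon\int_0^TW_\tau g\,d\tau.
\end{align*}
As $T\to+\infty$ we have $f_{\epsilon,T}\to P_\epsilon f$, by \eqref{eq:two} and \eqref{eq:van}. Since $\mu>0$, (P1) shows that $f_{\epsilon,T}\in\Dom\abs{Y}^t$ and $\abs{Y}^tf_{\epsilon,T}\to-P_\epsilon w$. As $\abs{Y}^t$ is closed, we get $P_\epsilon f\in\Dom\abs{Y}^t$ and $\abs{Y}^tP_\epsilon f=-P_\epsilon w$. Now let $\epsilon\to0$. By (P2) and closedness again, $f\in\Dom\abs{Y}^t$ and $\abs{Y}^tf=-w$.
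\end{proof}

\section{Proof of Theorem \ref{th:main} and Corollary \ref{cor:wang}}

\begin{proof}[Proof of Theorem \ref{th:main}]
Choose a basis $Y_1,\dots,Y_d$ of $\mathfrak{G}$ with $Y_j\in\mathfrak{g}^{\mu_j}$. Let $t\in[0,s]$ be non-resonant, so that $t\mu_j\neq m$ for all $j$. In case (d) we have $t\mu_j\leq sy_0\leq m$, and hence $t\mu_j<m$. In cases (a)--(c), \eqref{eq:van} holds by Lemma \ref{le:bdry}. So Lemma \ref{le:dir} applies to every $Y_j$, and gives
\begin{align*}
 \norm{\abs{Y_j}^tf}\leq\delta(t)^{-1}\norm{\abs{Y_j}^tg},\qquad 1\leq j\leq d.
\end{align*}
Also $\norm{f}\leq m^{-1}\norm{g}\leq\delta(t)^{-1}\norm{g}$, because $0\in\Phi$. Lemma \ref{le:sob} now yields $f\in\HH^t$ and \eqref{eq:sharp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wang}]
To get \eqref{eq:loss}, apply \eqref{eq:sharp} at a non-resonant order between $t$ and $r$. Part (3) is \eqref{eq:loss} with $r=t+2$, and part (2) is \eqref{eq:sharp} with $t=s$. For part (1) let $s'=\max\{t+2,s\}$. There is nothing to prove unless $g\in\HH^{s'}$. We already know from \eqref{eq:loss} that $f\in\HH^{m/y_0}$, so (b) holds with $s'$ in place of $s$. We may therefore use \eqref{eq:loss} with $r=t+2$.
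\end{proof}

\section{Proof of Theorem \ref{th:res}}
This section is not used in the proofs above. Let $\GG$ act on $\HH=L^2(\GG)$ by right translations, so that $\mathfrak{G}$ acts by left-invariant vector fields.

Let $\mathcal{K}$ be the closure of $(X+m)\HH^\infty$ in $\HH^s$. Every $g\in\mathcal{K}$ satisfies (c). By Corollary \ref{cor:wang} it then satisfies (b), and hence (a). Suppose that $(X+m)^{-1}\mathcal{K}\subset\HH^s$. Since $(X+m)^{-1}$ is bounded on $\HH$, the closed graph theorem gives a constant $K$ such that
\begin{align}\label{eq:false}
 \norm{h}_s\leq K\norm{(X+m)h}_s,\qquad h\in C_c^\infty(\GG).
\end{align}
We contradict this with oscillating functions concentrated near an orbit segment.

Choose a basis $Y_j\in\mathfrak{g}^{\mu_j}$, $1\leq j\leq d$, with $s\mu_1=m$ and $Y_d=X$. Let $\psi\in C_c^\infty(\RR)$ be supported in a bounded open interval $J$. The map
\begin{align*}
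 (z,\tau)\mapsto\exp(z_1Y_1+\dots+z_{d-1}Y_{d-1})\exp(\tau X)
\end{align*}
is injective on $\{0\}\times\RR$ and has invertible differential there. So it is a chart on $B\times J$ for a small ball $B\subset\RR^{d-1}$ centered at $0$. In this chart $X=\partial_\tau$, and Haar measure has the form $\rho(z)\,dz\,d\tau$.

Let $p_j=Y_jz_1$. Then $p_1(0,0)=1$ and $p_j(0,0)=0$ for $j\neq1$. Since $Xz_1=0$, we have $\partial_\tau p_j=[X,Y_j]z_1=\mu_jp_j$. As $s\mu_1=m$, the function
\begin{align*}
 q=e^{-2m\tau}\sum_jp_j^{2s}
\end{align*}
satisfies $q(0,\tau)=1$ for all $\tau\in J$.

For $\chi\in C_c^\infty(B)$ and $N>0$ let $h=e^{iNz_1}\chi(z)e^{-m\tau}\psi(\tau)$. Then $(X+m)h$ is the same expression with $\psi'$ in place of $\psi$. Moreover $Y_j^sh=(iNp_j)^sh+O(N^{s-1})$ in $L^2(\GG)$, and likewise for $(X+m)h$. Square \eqref{eq:false}, use the equivalent norm of Lemma \ref{le:sob}, divide by $N^{2s}$ and let $N\to\infty$. This gives
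\begin{align*}
 \iint q\,\abs{\psi}^2\abs{\chi}^2\rho\,dz\,d\tau\leq K'\iint q\,\abs{\psi'}^2\abs{\chi}^2\rho\,dz\,d\tau,
\end{align*}
where $K'$ depends only on $K$, $s$ and the basis. Let $\abs{\chi}^2\rho\,dz$ concentrate to the unit mass at $z=0$. We obtain
\begin{align*}
 \int_\RR\abs{\psi}^2d\tau\leq K'\int_\RR\abs{\psi'}^2d\tau\qquad\text{for all }\psi\in C_c^\infty(\RR).
\end{align*}
If $\psi\neq0$, this fails for $\psi(\tau/R)$ with $R$ large. Hence some $g\in\mathcal{K}$ has $(X+m)^{-1}g\notin\HH^s$. \qed

\end{document}
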